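\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Br}{\mathrm{Br}}
\numberwithin{equation}{section}

\title[A short proof of the Hoshi--Kang theorem]
{A Short Proof of the Hoshi--Kang Theorem on Groups of Order $p^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Abstract. For a finite group $G$, let $\bC(G)$ be the field of
invariant rational functions on the regular representation. Its
unramified Brauer group $B_0(G)$ is an obstruction to Noether's problem.
Hoshi and Kang obtained the following result. Theorem. For each odd prime
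$p$, some group $G$ of order $p^5$ has $B_0(G)\neq 0$ and
$G/[G,G]\simeq C_p\times C_p$. We deduce this from a single commutator
formula in an explicit group of order $p^6$. The argument is the same for
all odd primes. It uses no classification of $p$-groups, no exact sequence
in cohomology and no computation of a Schur multiplier.

\section{Introduction}\label{secintro}

Let $k$ be a field and $G$ a finite group. Left translation of the indices
gives an action of $G$ on the rational function field $k(x_g:g\in G)$,
whose fixed field is written $k(G)$. Noether's problem is to decide whether
$k(G)$ is $k$-rational, that is, purely transcendental over $k$. We begin
with the obstruction that is used to give negative answers.

\begin{definition}[\cite{Sa1}]\label{defretract}
An extension field $K$ of $k$ is \emph{retract $k$-rational} if it is the
fraction field of a $k$-subalgebra $S$ whose identity map factors, by
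$k$-algebra homomorphisms, through a localized polynomial ring
$k[X_1,\ldots,X_n][1/f]$ with $f\neq0$. We allow $k$ to be finite. Every
$k$-rational field of finite transcendence degree has this property.
\end{definition}

\begin{definition}
The \emph{Bogomolov multiplier} of $G$ is
\[
B_0(G)=\bigcap_A \mathrm{Ker}\{\mathrm{res}:H^2(G,\bQ/\bZ)\rightarrow
H^2(A,\bQ/\bZ)\},
\]
the intersection being taken over the abelian subgroups $A\subset G$ with
at most two generators.
\end{definition}

\begin{theorem}[Saltman, Bogomolov]\label{thBS}
Let $k$ be algebraically closed, and let $\Br_{v,k}(K)$ denote the
unramified Brauer group of an extension $K$ of $k$.

{\rm (1) \cite{Sa2,Sa3}} If $K$ is retract $k$-rational, then
$\Br_{v,k}(K)=0$.

{\rm (2) \cite[Theorem 3.1]{Bo}, \cite[Theorem 12]{Sa3}} If
$\mathrm{char}\,k$ does not divide $|G|$, then
$\Br_{v,k}(k(G))\simeq B_0(G)$.
\end{theorem}

The first groups with $B_0(G)\neq0$ had order $p^9$ (Saltman \cite{Sa2})
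and $p^6$ (Bogomolov \cite{Bo}). In the opposite direction, $\bC(G)$ is
rational for $p$-groups of order at most $p^4$ \cite{CK} and for groups of
order $32$ \cite{CHKP}. The vanishing of $B_0(G)$ in order $p^5$ was
asserted in \cite{Bo}, but Moravec \cite{Mo1} found counterexamples of
order $3^5$ by computer. Hoshi and Kang then treated all odd primes. Their
theorem is the one that we reprove.

\begin{theorem}[Hoshi and Kang \cite{HK}]\label{thmain}
For every odd prime $p$ there exists a group $G$ of order $p^5$ with
$B_0(G)\neq0$ and $G/[G,G]\simeq C_p\times C_p$. For this group and every
field $k$ with $\mathrm{char}\,k\neq p$, the field $k(G)$ is neither
retract $k$-rational nor $k$-rational.
\end{theorem}

We know of two earlier proofs. In \cite{HK} the group is given by a
presentation, and its order is taken from the GAP library if $p=3$ and from
Bender's classification if $p\geq5$. The non-vanishing of $B_0(G)$ comes
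from the Hochschild--Serre sequence, the Schur multiplier of the
non-abelian group of order $p^3$ and exponent $p$, and a case analysis of
commuting pairs. This argument reappears in \cite{HKK} and is quoted in
\cite{Mo2}; those two papers determine all groups of order $p^5$ with
$B_0(G)\neq0$.

The second proof is contained in the work of Fern\'andez-Alcober and
Jezernik \cite{FJ}, who decide when $B_0(G)=0$ for any $p$-group of maximal
class. Using the structure theory of these groups and a Hopf-type formula,
they identify $B_0(G)$, under suitable hypotheses, with the coinvariants of
the curly exterior square of a maximal subgroup. Both methods reach more
groups than Theorem \ref{thmain} asks for.

Our plan is to write down a central extension $E$ of $G$ first, and to
define $G$ only at the end. The group $E$ has order $p^6$ and is easier to
handle than $G$. It has a central subgroup $\bF_p\times\bF_p$ inside
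$[E,E]$, in which every commutator lies on one of the two coordinate axes.
We take for $G$ the quotient of $E$ by the diagonal. The extension
$E\rightarrow G$ is then itself a non-zero element of $B_0(G)$. Theorem
\ref{thBS} is the only result quoted from the literature. As in \cite{HK},
it serves only to pass from $B_0(G)\neq0$ to the assertions about $k(G)$.

The ingredients have the following sources. Lemma \ref{lemcrit} is known:
it underlies the examples of Saltman and Bogomolov, and it is a special
case of results of Moravec \cite{Mo1} and of Jezernik and Moravec
\cite[Section 3]{JM}. Building $p$-groups from invariant alternating forms
on quotients of $\bZ[\zeta_p]$ is the method of Leedham-Green and McKay
\cite[Chapter 8]{LM}. It is applied to $B_0$ for $p\geq5$ in
\cite[Section 3]{FJ}, which is the work closest to ours; moving one entry
of a commutator into a maximal subgroup is also a step in \cite{FJ}. Groups
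of order $p^6$ whose commutators do not fill the commutator subgroup were
given by Kappe and Morse \cite{KM}. As far as we recall, their examples
include a presentation of $E$ for $p\geq5$, and we do not claim that the
groups are new. What we contribute is a uniform model of $E$, in which the
whole verification reduces to formula \eqref{eqcomm}.

Section \ref{sectwo} proves the criterion and computes the commutators of
$E$. Theorem \ref{thmain} is deduced in Section \ref{secproof}. Section
\ref{secmore} notes that the same proof works in every order $p^n$ with
$n\geq5$.

\medskip
Standing notations. The prime $p$ is odd, $\bF_p=\bZ/p\bZ$, and $C_p$ is
the cyclic group of order $p$. We put $[x,y]=xyx^{-1}y^{-1}$. A
\emph{commutator} of a group $E$ means a single element $[x,y]$, while
$[E,E]$ is the subgroup that these elements generate. Groups act trivially
on $\bQ/\bZ$.

\section{Two lemmas}\label{sectwo}

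\begin{lemma}\label{lemcrit}
Let $Z\neq1$ be a cyclic central subgroup of a finite group $E$. Suppose
that {\rm (i)} $Z\subset[E,E]$, and {\rm (ii)} the identity is the only
commutator of $E$ lying in $Z$. Then $B_0(E/Z)\neq0$.
\end{lemma}

\begin{proof}
Put $G=E/Z$. Choose an injective homomorphism $\chi:Z\rightarrow\bQ/\bZ$
and a lift $e_g\in E$ of each $g\in G$, with $e_1=1$. Then
$f(g,h)=\chi(e_ge_he_{gh}^{-1})$ is a $2$-cocycle on $G$.

Let $A$ be a subgroup of $G$ with preimage $\widetilde A\subset E$. Given a
function $\varphi:A\rightarrow\bQ/\bZ$, the map
$ze_g\mapsto\chi(z)+\varphi(g)$ ($z\in Z$, $g\in A$) is a homomorphism
exactly when $f(g,h)=\varphi(g)+\varphi(h)-\varphi(gh)$ for all $g,h\in A$.
So the restriction of $f$ to $A$ is a coboundary if and only if $\chi$
extends to a homomorphism $\widetilde A\rightarrow\bQ/\bZ$.

If $A$ is abelian, then so is $\widetilde A$ by (ii), and $\chi$ extends
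because $\bQ/\bZ$ is divisible. If $A=G$, then $\chi$ does not extend, by
(i). Hence the class of $f$ is a non-zero element of $B_0(G)$.
\end{proof}

We now construct $E$. Let $\zeta\in\bC$ be a primitive $p$-th root of
unity, and set
\[
U=\langle\zeta\rangle,\qquad \lambda=\zeta-1,\qquad
R=\bZ[\zeta]/(\lambda^4).
\]
As $\bZ[\zeta]$ is a domain with $\bZ[\zeta]/(\lambda)=\bF_p$, each
quotient $(\lambda^i)/(\lambda^{i+1})$ has order $p$, and $|R|=p^4$. If
$1\neq u\in U$, then $u-1$ is a unit times $\lambda$, because $u$ and
$\zeta$ are powers of each other. Since $p\geq3$, it follows that
$\lambda^2$ divides $\prod_{u\neq1}(1-u)=p$. Thus $R/\lambda^2R$ is an
$\bF_p$-vector space with basis $1,\lambda$.

For $a\equiv a_0+a_1\lambda$ and $b\equiv b_0+b_1\lambda$ modulo
$\lambda^2R$, define
\[
\omega(a,b)=a_0b_1-a_1b_0\in\bF_p .
\]
The form $\omega$ on $R$ is biadditive and alternating, and it vanishes
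when either argument lies in $\lambda^2R$. It is $U$-invariant, since
multiplication by $\zeta$ sends $(a_0,a_1)$ to $(a_0,a_0+a_1)$.

\begin{definition}\label{defE}
Let $H$ be the set $R\times\bF_p$ with the product
\[
(a,s)(b,t)=(a+b,\ s+t+\omega(a,b)).
\]
Since $\omega$ is biadditive and alternating, $H$ is a group with
$(a,s)^{-1}=(-a,-s)$. Since $\omega$ is $U$-invariant, we may form the
semidirect product
\[
E=H\rtimes U,\qquad u(a,s)u^{-1}=(ua,s).
\]
Its order is $p^6$.
\end{definition}

\begin{lemma}\label{lemE}
{\rm (1)} $[E,E]$ is the subgroup $\lambda R\times\bF_p$ of $H$, and
$E/[E,E]\simeq C_p\times C_p$.

{\rm (2)} If $(c,r)\in H$ is a commutator of $E$ and $c\in\lambda^3R$, then
$c=0$ or $r=0$.
\end{lemma}

\begin{proof}
Step 1. Let $x=(a,s)u\in E$ and $y=(b,t)\in H$. Then
\[
xyx^{-1}=(a,s)(ub,t)(-a,-s)=(ub,\ t+2\omega(a,ub)).
\]
Multiplying on the right by $y^{-1}=(-b,-t)$ gives
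\begin{equation}\label{eqcomm}
[x,y]=\bigl((u-1)b,\ \omega(2a+b,ub)\bigr).
\end{equation}

Step 2. We prove (1). Every $u\in U$ is congruent to $1$ modulo $\lambda$.
So $(a,s)u\mapsto(a\bmod\lambda,\,u)$ is a homomorphism from $E$ onto
$\bF_p\times U\simeq C_p\times C_p$, and its kernel
$\lambda R\times\bF_p$ contains $[E,E]$. Conversely, \eqref{eqcomm} with
$u=1$, $a=1$, $b=\lambda$ gives the commutator $(0,2)$, which generates
$0\times\bF_p$. With $u=\zeta$ it gives a commutator with first coordinate
$\lambda b$, for any $b\in R$. Together these generate the kernel.

Step 3. We prove (2). Write $(c,r)=[x,y]$. We may assume that $y\in H$.
Indeed, if $x\in H$, interchange $x$ and $y$, which only replaces $(c,r)$
by $(-c,-r)$. If $x\notin H$, then $x$ generates $E/H\simeq C_p$, so
$yx^j\in H$ for some $j$, and $[x,yx^j]=[x,y]$.

Now \eqref{eqcomm} applies. If $u=1$, then $c=0$. If $u\neq1$, then $u-1$
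is a unit times $\lambda$. Lifting the relation $(u-1)b\in\lambda^3R$ to
$\bZ[\zeta]$ and cancelling $\lambda$, we get $b\in\lambda^2R$. Therefore
$r=\omega(2a+b,ub)=0$.
\end{proof}

\section{Proof of Theorem \ref{thmain}}\label{secproof}

With $E$ as in Definition \ref{defE}, put
\[
z=(\lambda^3,1)\in H,\qquad Z=\langle z\rangle .
\]
The element $z$ commutes with $H$ because $\omega(\lambda^3,\cdot)=0$, and
with $U$ because $\zeta\lambda^3=\lambda^3$ in $R$. Its powers are
$z^m=(m\lambda^3,m)$, and $\lambda^3$ has additive order $p$ in $R$. So $Z$
is central of order $p$, and both coordinates of $z^m$ are non-zero
whenever $z^m\neq1$.

By Lemma \ref{lemE}, $Z$ lies in $[E,E]$ and contains no commutator other
than the identity. Hence $G=E/Z$ has order $p^5$, satisfies
$G/[G,G]\simeq E/[E,E]\simeq C_p\times C_p$, and has $B_0(G)\neq0$ by Lemma
\ref{lemcrit}.

Finally, let $\mathrm{char}\,k\neq p$, and let $\overline k$ be an
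algebraic closure of $k$. Taking invariants commutes with extension of
scalars, so $\overline k\otimes_kk(G)=\overline k(G)$. If $k(G)$ were
retract $k$-rational, then tensoring the maps in Definition
\ref{defretract} with $\overline k$ would make $\overline k(G)$ retract
$\overline k$-rational. Theorem \ref{thBS} would then force $B_0(G)=0$. So
$k(G)$ is not retract $k$-rational, and a fortiori not $k$-rational. \qed

\section{Larger groups $G$ with $B_0(G)\neq0$}\label{secmore}

Changing one exponent in the construction gives the next statement, which
can also be derived from \cite{FJ}.

\begin{theorem}
For every odd prime $p$ and every $n\geq5$ there exists a group $G$ of
order $p^n$ with $B_0(G)\neq0$ and $G/[G,G]\simeq C_p\times C_p$.
\end{theorem}

\begin{proof}
Take $R=\bZ[\zeta]/(\lambda^{n-1})$ in Definition \ref{defE}, so that
$|E|=p^{n+1}$. Lemma \ref{lemE} and its proof are unchanged. Since
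$\lambda^{n-2}\in\lambda^3R$, the argument of Section \ref{secproof}
applies to $z=(\lambda^{n-2},1)$.
\end{proof}

\begin{remark}
Formula \eqref{eqcomm} also shows why the construction stops at $n=5$, as
it must by \cite{CK}. For $n=4$ we would have $z=(\lambda^2,1)$, and this
is the commutator obtained from $u=\zeta$, $a=(p+1)/2$, $b=\lambda$.
\end{remark}

\end{document}
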